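\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Kron}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Freq}{Freq}
\DeclareMathOperator{\Av}{A}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Limits of invariant measures via Markov operators}
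\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babel, Can, Kwietniak, and Oprocha proved that ergodicity, total ergodicity, weak mixing, mixing, property $K$, and (rational) discrete spectrum pass to limits in the metric $\bar\rho$, and that such a limit can gain neither entropy nor eigenvalues. We give a short proof of this theorem. Every part of it is derived from one fact: if $M_m$ are the Markov operators of joinings that concentrate on the diagonal, then $M_m^*M_m$ tends strongly to the identity. The argument needs no generic points, ergodic theorems, ergodic decompositions, or topological models. Separately, we derive the characterisation of ergodicity and spectrum by Wiener--Wintner generic points from a single classical inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $(X,\rho)$. For $T$-invariant Borel probability measures $\mu$ and $\nu$ put
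\[
\bar\rho(\mu,\nu)=\inf_{\lambda}\int_{X\times X}\rho(x,y)\dd\lambda(x,y),
\]
where $\lambda$ runs over the joinings of $\mu$ and $\nu$. This is a version of Ornstein's metric $\bar d$ for compact spaces (compare \cite{GNS}). Which properties of a measure survive a passage to a $\bar\rho$-limit, and which can be read from one orbit? Babel, Can, Kwietniak, and Oprocha \cite{BCKO} answered both questions. Our purpose is to give simpler proofs of their answers.

The first answer, \cite[Theorem 8.6]{BCKO}, is our main subject and appears below as Theorem~\ref{thm:main}. It says that the standard mixing properties and discrete spectrum are $\bar\rho$-closed, that entropy is lower semicontinuous, and that an eigenvalue of the limit is an eigenvalue of all but finitely many terms of the sequence. In \cite{BCKO} the parts are proved by different methods. Ergodicity comes from the ergodic decomposition. Eigenvalues are traced along Wiener--Wintner generic points. Mixing and discrete spectrum need separate estimates along orbits. Property $K$ is obtained from strictly ergodic models and a characterisation by disjointness, and the entropy bound is imported from another paper.

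We replace all of this by Lemma~\ref{lem:key}. A joining of the limit $\mu$ with an approximating measure $\mu_m$ gives an operator $M_m\colon L^2(\mu)\to L^2(\mu_m)$ commuting with the dynamics. If the joinings concentrate on the diagonal, then
\[
M_m^*M_mu\to u\qquad\text{for every }u\in L^2(\mu).
\]
So $\mu$ behaves, asymptotically, like a factor of $\mu_m$, and each property is inherited for much the same reason that it passes to factors. The proof consists of Section~\ref{sec:joinings} and the first half of Section~\ref{sec:limits}. It also shows that the measures need not be ergodic for the statements on entropy, eigenvalues, and discrete spectrum.

Results on $\bar d$-closedness for finite-valued processes are classical, and go through joinings as well; see \cite[Chapter 7]{Rudolph} and \cite[Section I.9]{Shields}. The closest recent work is due to Babel and \L\k{a}cka \cite{BL}, who extended a lemma from \cite{BKLR}; see \cite{BLM} for amenable groups. They show that the limit is a factor of a joining of all the $\mu_m$. This settles every class that is closed under factors and countable joinings, such as discrete spectrum or zero entropy. The ergodic, mixing, and $K$-systems are not classes of this kind. The description of joinings by Markov operators goes back to Vershik and was developed by Ryzhikov \cite{Ryzhikov}, among others. Following a suggestion of Lema\'nczyk, it is used in \cite[Remark 3.8]{BCKO} for a joining with a rotation. We claim no novelty for these tools, only for the way in which they are combined here.

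The second answer, \cite[Theorem 4.5 and Corollary 4.6]{BCKO}, says that a measure is ergodic exactly when it has a Wiener--Wintner generic point, and that such a point determines the spectrum. It was found independently by Lenz and Strungaru \cite{LS}, and it generalises a result of \cite{LSS}. Both \cite{BCKO} and \cite{LS} construct eigenfunctions from an orbit. In Section~\ref{sec:WW} we avoid this construction, as well as the Wiener--Wintner theorem, by comparing two series term by term. The later sections do not depend on Section~\ref{sec:WW}.

\section{Preliminaries}

We write $\MT(X)$ for the set of $T$-invariant Borel probability measures and $C(X)$ for the space of continuous complex functions. A \emph{joining} of $\mu,\nu\in\MT(X)$ is a $T\times T$-invariant probability measure with first marginal $\mu$ and second marginal $\nu$. A point $x$ is \emph{quasi-generic for $\mu$ along} a strictly increasing sequence $(n_k)$ if $\frac1{n_k}\sum_{j<n_k}\delta_{T^jx}\to\mu$ in the weak$^*$ topology. It is \emph{generic} if this holds for $n_k=k$.

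On every space $L^2(\mu)$ with $\mu\in\MT(X)$, the letter $U$ denotes the unitary operator $u\mapsto u\circ T$. Its set of eigenvalues is $\Spec(\mu)\subseteq\bS^1$. Let $P_\xi$ be the orthogonal projection onto $\ker(U-\xi)$, and let $P_\Kron$ be the orthogonal projection onto the closed span $\Kron(\mu)$ of the eigenfunctions. Distinct eigenspaces are orthogonal, so $\Spec(\mu)$ is countable and
\begin{equation}\label{eq:Pyth}
\norm{P_\Kron u}_2^2=\sum_{\xi\in\bS^1}\norm{P_\xi u}_2^2 .
\end{equation}
The measure $\mu$ has \emph{discrete spectrum} if $\Kron(\mu)=L^2(\mu)$. It has \emph{rational discrete spectrum} if, in addition, all its eigenvalues are roots of unity. An ergodic $\mu$ is weakly mixing if and only if $\Spec(\mu)=\{1\}$, and totally ergodic if and only if $\Spec(\mu)$ contains no root of unity other than $1$. Mixing means that $\langle U^nu,v\rangle\to0$ for all $u,v\in L^2(\mu)$ with $\int u\dd\mu=0$.

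All partitions are finite and Borel. The entropy of $\mu$ is $h(\mu)=\sup_\cP h_\mu(T,\cP)$. For any probability-preserving map $S$ and partitions $\cP,\cQ$ we have the textbook relations \cite[Chapter 4]{Walters}
\begin{gather}
h(S,\cP)\le h(S,\cQ)+H(\cP\mid\cQ),\label{eq:Rokhlin}\\
H(\cP)-H(\cP\mid\cQ)=H(\cQ)-H(\cQ\mid\cP),\label{eq:sym}
\end{gather}
and $h(S^n,\cP)\le n\,h(S,\cP)$ for $n\ge1$.

We use the two standard descriptions of a \emph{$K$-system} $(X,T,\nu)$, whose equivalence is due to Rokhlin and Sinai (see \cite[Chapter 18]{Glasner}). One is that $h_\nu(T,\cQ)=0$ implies $H_\nu(\cQ)=0$. The other is that the tail $\bigcap_n\bigvee_{j\ge n}T^{-j}\cQ$ of every partition $\cQ$ is trivial. In particular, the one-point system counts as a $K$-system. For a $K$-system we have
\begin{equation}\label{eq:K}
\lim_{n\to\infty}h_\nu(T^n,\cQ)=H_\nu(\cQ).
\end{equation}
Indeed, $h_\nu(T^n,\cQ)=H_\nu(\cQ\mid\bigvee_{j\ge1}T^{-jn}\cQ)$ lies between $H_\nu(\cQ\mid\bigvee_{j\ge n}T^{-j}\cQ)$ and $H_\nu(\cQ)$, and the lower bound tends to the upper one by the reverse martingale theorem.

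\section{Wiener--Wintner generic points and spectra of measures}\label{sec:WW}

For $f\in C(X)$ and $\xi\in\bS^1$ let
\[
\Av_n[f,\bar\xi](x)=\frac1n\sum_{j=0}^{n-1}\xi^{-j}f(T^jx),
\]
and let $\Av[f,\bar\xi](x)$ be the limit as $n\to\infty$, when there is one. The set $\Freq(x)$ consists of those $\xi$ for which $\Av_n[f,\bar\xi](x)\not\to0$ for some $f\in C(X)$.

\begin{defn}[\cite{BCKO,LS}]
A generic point $x$ for $\mu$ is \emph{Wiener--Wintner $\mu$-generic} if for every $f\in C(X)$ all the limits $\Av[f,\bar\xi](x)$ exist and
$\sum_{\xi\in\bS^1}|\Av[f,\bar\xi](x)|^2=\norm{P_\Kron f}_2^2$.
\end{defn}

The next lemma is a form of the classical bound for a Fourier--Bohr coefficient by an atom of the spectral measure (see \cite{CKM}). The device of averaging twice is also well known; compare \cite{Lenz}.

\begin{lem}\label{lem:atom}
If $x$ is generic for $\mu\in\MT(X)$, then for all $f\in C(X)$ and $\xi\in\bS^1$ we have
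\[
\limsup_{n\to\infty}|\Av_n[f,\bar\xi](x)|\le\norm{P_\xi f}_2.
\]
\end{lem}

\begin{proof}
Fix $N$ and put $g_N=\Av_N[f,\bar\xi]\in C(X)$. The number $\Av_n[g_N,\bar\xi](x)$ is the mean, over $0\le i<N$, of the sums $\frac1n\sum_{j=i}^{n+i-1}\xi^{-j}f(T^jx)$. Hence it differs from $\Av_n[f,\bar\xi](x)$ by at most $2N\norm f_\infty/n$. Since $x$ is generic,
\[
\limsup_{n\to\infty}|\Av_n[f,\bar\xi](x)|\le\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}|g_N(T^jx)|=\norm{g_N}_1\le\norm{g_N}_2 .
\]
By the mean ergodic theorem for $\bar\xi U$, we have $g_N\to P_\xi f$ in $L^2(\mu)$.
\end{proof}

\begin{thm}\label{thm:WW}
For $\mu\in\MT(X)$ and $\Xi\subseteq\bS^1$ the following are equivalent:
\begin{enumerate}
\item\label{ww1} $\mu$ is ergodic and $\Spec(\mu)\subseteq\Xi$.
\item\label{ww2} Every $x$ in some Borel set of full measure is Wiener--Wintner $\mu$-generic and has $\Freq(x)\subseteq\Xi$.
\item\label{ww3} There are a generic point $x$ for $\mu$ and a dense set $\cD\subseteq C(X)$ such that for every $f\in\cD$ the limits $\Av[f,\bar\xi](x)$ with $\xi\in\Xi$ exist and
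\begin{equation}\label{eq:Parseval}
\sum_{\xi\in\Xi}|\Av[f,\bar\xi](x)|^2=\norm{P_\Kron f}_2^2 .
\end{equation}
\end{enumerate}
Every point $x$ as in \eqref{ww3} is Wiener--Wintner $\mu$-generic and has $\Freq(x)=\Spec(\mu)$.
\end{thm}

\begin{proof}
For a generic point $x$ consider the condition
\begin{equation}\label{eq:star}
\Av[f,\bar\xi](x)\text{ exists and }|\Av[f,\bar\xi](x)|=\norm{P_\xi f}_2 .
\end{equation}
By Lemma~\ref{lem:atom} it holds whenever $P_\xi f=0$. For fixed $\xi$ it passes to uniform limits of $f$, because the maps $f\mapsto\Av_n[f,\bar\xi](x)$ and $f\mapsto\norm{P_\xi f}_2$ are $1$-Lipschitz. If it holds for all $f$ and $\xi$, then $x$ is Wiener--Wintner $\mu$-generic by \eqref{eq:Pyth}, and $\Freq(x)=\Spec(\mu)$ because $C(X)$ is dense in $L^2(\mu)$.

\eqref{ww1}$\implies$\eqref{ww2} Let $\xi\in\Spec(\mu)$. By ergodicity its eigenspace is spanned by a function $e$ with $|e|=1$. Birkhoff's theorem applied to $f\bar e$ gives $\overline{e(x)}\Av_n[f,\bar\xi](x)\to\langle f,e\rangle$ for almost every $x$, and this is \eqref{eq:star}. Intersect the set of generic points with these sets of full measure, for all $\xi\in\Spec(\mu)$ and all $f$ in a countable dense set. On the intersection, \eqref{eq:star} holds for all $f$ and $\xi$.

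\eqref{ww2}$\implies$\eqref{ww3} Take any point of the set in \eqref{ww2} and $\cD=C(X)$.

\eqref{ww3}$\implies$\eqref{ww1} Let $f\in\cD$. By Lemma~\ref{lem:atom}, each term of the series in \eqref{eq:Parseval} is at most the corresponding term of the series in \eqref{eq:Pyth}, and the two sums are equal and finite. So \eqref{eq:star} holds for $\xi\in\Xi$, while $P_\xi f=0$ for $\xi\notin\Xi$. By density, $\Spec(\mu)\subseteq\Xi$ and \eqref{eq:star} holds for all $f$ and $\xi$. This also proves the last assertion of the theorem. For $\xi=1$ we get $\norm{P_1f}_2=|\int f\dd\mu|=|\int P_1f\dd\mu|$, so $P_1f$ is constant for every $f\in C(X)$. Hence $\mu$ is ergodic.
\end{proof}

\begin{rem}
The case $\Xi=\bS^1$ is \cite[Theorem 4.5]{BCKO}. By Lemma~\ref{lem:atom} the left side of \eqref{eq:Parseval} never exceeds $\norm{P_\Kron f}_2^2$. Requiring it to equal $\norm f_2^2$ therefore amounts to \eqref{eq:Parseval} together with $f\in\Kron(\mu)$. This gives the characterisation of discrete spectrum in \cite[Theorem 5.1]{BCKO}.
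\end{rem}

\section{Joinings close to the diagonal}\label{sec:joinings}

In this section $\mu,\mu_1,\mu_2,\ldots\in\MT(X)$ satisfy $\bar\rho(\mu,\mu_m)\to0$. Choose joinings $\lambda_m$ of $\mu$ and $\mu_m$ with $\int\rho\dd\lambda_m\to0$. Let $f\in C(X)$. By uniform continuity, for each $\eps>0$ there is a constant $C$ such that $|f(x)-f(y)|^2\le\eps+C\rho(x,y)$ for all $x,y$. Therefore
\begin{equation}\label{eq:eps}
\eps_m(f):=\Big(\int|f(x)-f(y)|^2\dd\lambda_m(x,y)\Big)^{1/2}\to0 .
\end{equation}

The \emph{Markov operator} $M_m\colon L^2(\mu)\to L^2(\mu_m)$ of $\lambda_m$ is defined by
\begin{equation}\label{eq:M}
\langle M_mu,v\rangle=\int u(x)\overline{v(y)}\dd\lambda_m(x,y),\qquad u\in L^2(\mu),\ v\in L^2(\mu_m).
\end{equation}
Thus $M_m$ is the conditional expectation given the second coordinate, and $M_m^*$ is the conditional expectation given the first. Both are positive contractions that fix constants and preserve integrals. Invariance of $\lambda_m$ gives $\langle M_mUu,Uv\rangle=\langle M_mu,v\rangle$. Since $U$ is unitary, it follows that
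\[
M_mU=UM_m\qquad\text{and}\qquad M_m^*U=UM_m^* .
\]
In particular, both operators send $\ker(U-\xi)$ into $\ker(U-\xi)$.

\begin{lem}\label{lem:key}
For every $u\in L^2(\mu)$ we have $M_m^*M_mu\to u$ in $L^2(\mu)$.
\end{lem}

\begin{proof}
Let $f\in C(X)$, viewed in both $L^2$ spaces. By \eqref{eq:M} and the Cauchy--Schwarz inequality,
\[
|\langle M_mf-f,v\rangle|=\Big|\int(f(x)-f(y))\overline{v(y)}\dd\lambda_m\Big|\le\eps_m(f)\norm v_2 .
\]
So $\norm{M_mf-f}_{L^2(\mu_m)}\le\eps_m(f)$ and, symmetrically, $\norm{M_m^*f-f}_{L^2(\mu)}\le\eps_m(f)$. Hence $\norm{M_m^*M_mf-f}_2\le2\eps_m(f)\to0$. This suffices, because the operators $M_m^*M_m$ are contractions and $C(X)$ is dense in $L^2(\mu)$.
\end{proof}

We also need this lemma in terms of entropy. Below, $\cP$ is always placed on the first coordinate of $X\times X$ and $\cQ_m$ on the second. Entropies under $\lambda_m$ that involve only one of these partitions are then the corresponding entropies under $\mu$ or $\mu_m$.

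\begin{lem}\label{lem:ent}
For every partition $\cP$ there are partitions $\cQ_m$ with $H_{\lambda_m}(\cP\mid\cQ_m)\to0$.
\end{lem}

\begin{proof}
Put $\varphi(t)=-t\log t$ and, for $A\in\cP$, let $g_{A,m}=M_m1_A\colon X\to[0,1]$. If $\mu_m(B)>0$, then $\lambda_m(A\times B)/\mu_m(B)$ is the mean of $g_{A,m}$ over $B$. Choose $\cQ_m$ so that every $g_{A,m}$ is nearly constant on each of its atoms. As $\varphi$ is uniformly continuous on $[0,1]$, we can arrange in this way that
\[
H_{\lambda_m}(\cP\mid\cQ_m)\le\frac1m+\sum_{A\in\cP}\int\varphi(g_{A,m})\dd\mu_m .
\]
From $\log s\le s-1$ with $s=t^{-1/2}$ we get $\varphi(t)\le2\sqrt t(1-\sqrt t)\le2\sqrt{t(1-t)}$. So, by the Cauchy--Schwarz inequality, it is enough to note that Lemma~\ref{lem:key} gives
\[
\int g_{A,m}(1-g_{A,m})\dd\mu_m=\mu(A)-\langle M_m^*M_m1_A,1_A\rangle\to0 .\qedhere
\]
\end{proof}

\section{On limits of measures and of generic points}\label{sec:limits}

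For ergodic measures $\mu_m$, the following is \cite[Theorem 8.6]{BCKO}.

\begin{thm}\label{thm:main}
Let $\mu,\mu_1,\mu_2,\ldots\in\MT(X)$ and suppose that $\bar\rho(\mu,\mu_m)\to0$. Then:
\begin{enumerate}
\item\label{m1} $\mu_m\to\mu$ in the weak$^*$ topology. If every $\mu_m$ is ergodic, then so is $\mu$.
\item\label{m2} $h(\mu)\le\liminf_{m\to\infty}h(\mu_m)$.
\item\label{m3} $\Spec(\mu)\subseteq\bigcup_{N\ge1}\bigcap_{m\ge N}\Spec(\mu_m)$.
\item\label{m4} If every $\mu_m$ has discrete spectrum, then so does $\mu$. The same holds for rational discrete spectrum.
\item\label{m5} If every $\mu_m$ is totally ergodic, then so is $\mu$. The same holds for weak mixing and for mixing.
\item\label{m6} If every $\mu_m$ is a $K$-system, then so is $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:joinings}.

\eqref{m1} For $f\in C(X)$ we have $|\int f\dd\mu-\int f\dd\mu_m|\le\eps_m(f)\to0$. Suppose that every $\mu_m$ is ergodic, and let $u\in L^2(\mu)$ be invariant with integral zero. Then $M_mu$ is invariant with integral zero, so $M_mu=0$. By Lemma~\ref{lem:key}, $u=0$.

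\eqref{m2} Given $\cP$, take $\cQ_m$ from Lemma~\ref{lem:ent}. By \eqref{eq:Rokhlin} for $T\times T$ and $\lambda_m$,
\[
h_\mu(T,\cP)\le h(\mu_m)+H_{\lambda_m}(\cP\mid\cQ_m).
\]
Take the lower limit in $m$ and then the supremum over $\cP$.

\eqref{m3} Let $Uu=\xi u$ with $u\ne0$. Then $UM_mu=\xi M_mu$, and Lemma~\ref{lem:key} shows that $M_mu\ne0$ for all large $m$.

\eqref{m4} The operator $M_m^*$ maps $\Kron(\mu_m)=L^2(\mu_m)$ into the closed space $\Kron(\mu)$. So every $u=\lim_mM_m^*M_mu$ lies in $\Kron(\mu)$. The rational case now follows from \eqref{m3}.

\eqref{m5} Total ergodicity and weak mixing follow from \eqref{m1} and \eqref{m3}. Suppose that every $\mu_m$ is mixing, and let $u,v\in L^2(\mu)$ with $\int u\dd\mu=0$. For fixed $m$ we have $\langle U^nM_m^*M_mu,v\rangle=\langle U^nM_mu,M_mv\rangle\to0$ as $n\to\infty$. Hence
\[
\limsup_{n\to\infty}|\langle U^nu,v\rangle|\le\norm{u-M_m^*M_mu}_2\norm v_2 ,
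\]
and the right side tends to $0$ as $m\to\infty$.

\eqref{m6} Let $h_\mu(T,\cP)=0$, so that $h_\mu(T^n,\cP)=0$ for every $n\ge1$. Take $\cQ_m$ from Lemma~\ref{lem:ent}. By \eqref{eq:Rokhlin} for $(T\times T)^n$ and $\lambda_m$,
\[
h_{\mu_m}(T^n,\cQ_m)\le H_{\lambda_m}(\cQ_m\mid\cP).
\]
Letting $n\to\infty$ and using \eqref{eq:K}, we get $H_{\mu_m}(\cQ_m)\le H_{\lambda_m}(\cQ_m\mid\cP)$. By \eqref{eq:sym} this means that $H_\mu(\cP)\le H_{\lambda_m}(\cP\mid\cQ_m)$. The right side tends to $0$, so $H_\mu(\cP)=0$.
\end{proof}

The computation in \eqref{m6}, before $m$ tends to infinity, is the classical argument that a $K$-system is independent of a process of zero entropy.

In \cite{BCKO} the hypothesis of Theorem~\ref{thm:main} may also be stated in terms of points. The \emph{Besicovitch pseudometric along} a strictly increasing sequence $(n_k)$ is
\[
D_B^{(n_k)}(x,y)=\limsup_{k\to\infty}\frac1{n_k}\sum_{j=0}^{n_k-1}\rho(T^jx,T^jy).
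\]
The passage from points to joinings is the usual one, as in \cite[Theorem 7.2]{BCKO}.

\begin{cor}\label{cor:Bes}
Let $x_m$ be quasi-generic for $\mu_m\in\MT(X)$ along $(n_k)$, and suppose that $D_B^{(n_k)}(x,x_m)\to0$. Then $x$ is quasi-generic along $(n_k)$ for some $\mu\in\MT(X)$, and $\bar\rho(\mu,\mu_m)\to0$. So all conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

\begin{proof}
Let $\mu$ be the limit of some subsequence of the measures $\frac1{n_k}\sum_{j<n_k}\delta_{T^jx}$. For fixed $m$, the measures $\frac1{n_k}\sum_{j<n_k}\delta_{(T^jx,T^jx_m)}$ converge along a further subsequence. Their limit is a joining of $\mu$ and $\mu_m$, and it shows that $\bar\rho(\mu,\mu_m)\le D_B^{(n_k)}(x,x_m)$. By Theorem~\ref{thm:main}\eqref{m1}, $\mu$ is the weak$^*$ limit of $(\mu_m)$. So $\mu$ does not depend on the subsequence, and $x$ is quasi-generic for $\mu$ along $(n_k)$.
\end{proof}

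In particular, for each property in Theorem~\ref{thm:main}, and for zero entropy, the points generic for measures with that property form a closed set in the Besicovitch pseudometric.

\begin{rem}
Suppose that $T$ is only a continuous map. Section~\ref{sec:WW} does not use invertibility. For Theorem~\ref{thm:main}, pass to the space of backward orbits with the metric $\sum_{j\ge0}2^{-j}\rho(x_{-j},y_{-j})$. Every joining lifts to this space, and the integral of the metric is doubled. A measure and its natural extension have the same entropy, the same eigenvalues, and the same properties from our list, with property $K$ understood as a property of the natural extension.
\end{rem}

\section{Applications}

We finish by recovering two further results of \cite{BCKO}.

\subsection{Shift spaces}
Let $X=A^\Z$ with $A$ finite, and let $T$ be the shift. Ornstein's distance $\bar d(\mu,\nu)$ is the infimum of $\lambda(x_0\ne y_0)$ over all joinings $\lambda$. Given $\eps>0$, choose $k$ so that sequences which agree on $[-k,k]$ are $\eps$-close. Invariance of joinings gives
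\[
\bar\rho(\mu,\nu)\le\eps+(2k+1)\diam(X)\,\bar d(\mu,\nu).
\]
Thus Theorem~\ref{thm:main} applies whenever $\bar d(\mu,\mu_m)\to0$. In this case we even have the classical convergence $h(\mu_m)\to h(\mu)$. Indeed, choose $\lambda_m$ with $\lambda_m(x_0\ne y_0)\to0$. The zeroth coordinate generates, so \eqref{eq:Rokhlin} gives $h(\mu_m)\le h(\mu)+H_{\lambda_m}(y_0\mid x_0)$, and the last term tends to $0$. This is \cite[Corollary 8.7]{BCKO}.

\subsection{Disjointness of measure-preserving systems}
Two systems are \emph{disjoint} if the product measure is their only joining. The next statement contains \cite[Theorem 8.5]{BCKO} and assumes no ergodicity.

\begin{cor}
Suppose that $\bar\rho(\mu,\mu_m)\to0$. If an invertible standard probability-preserving system $(Y,S,\nu)$ is disjoint from every $\mu_m$, then it is disjoint from $\mu$.
\end{cor}

\begin{proof}
Formula \eqref{eq:M} gives a bijection between joinings and positive operators that fix constants, preserve integrals, and intertwine the Koopman operators (see \cite[Chapter 6]{Glasner}). The product measure corresponds to the operator that vanishes on functions of integral zero. Let $J\colon L^2(\nu)\to L^2(\mu)$ come from a joining, and let $w\in L^2(\nu)$ have integral zero. Then $M_mJ$ comes from a joining of $\nu$ and $\mu_m$, so $M_mJw=0$. By Lemma~\ref{lem:key}, $Jw=0$.
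\end{proof}

\end{document}
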